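\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Fast Counting and Near-Optimal Sampling\\ of Labeled Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the number of $\omega$-colorable labeled chordal graphs on $n$ vertices with $\tO(n\omega)$ arithmetic operations. In particular, all labeled chordal graphs can be counted with $\tO(n^2)$ operations. The best previous bound was $O(n^7)$, due to H\'ebert-Johnson, Lokshtanov, and Vigoda (2023).

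We also give an exactly uniform sampler whose running time is optimal up to a polylogarithmic factor for every $\omega$. Its expected time, including all preprocessing and the cost of long arithmetic, is $O(n\omega)$ when $\omega\ge C\log n$ for an absolute constant $C$, and $n\log^{O(1)}n$ otherwise. The first bound is optimal up to a constant factor, and it gives a uniform labeled chordal graph in $O(n^2)$ expected time. Its proof shows that for $\omega\ge C\log n$, almost every $\omega$-colorable chordal graph is a $k$-tree with pairwise non-adjacent simplicial vertices attached.
\end{abstract}

\section{Introduction}

A uniformly random member of a graph class is a natural test instance for algorithms and conjectures about that class. The first polynomial-time sampler for a class usually comes from a counting recurrence and has a large exponent. For labeled planar graphs, the $\tO(n^7)$ algorithm of Bodirsky, Gr\"opl, and Kang~\cite{BGK} was followed by Fusy's sampler with quadratic expected time~\cite{Fusy}.

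We take the corresponding step for \emph{chordal} graphs, the graphs in which every induced cycle is a triangle. H\'ebert-Johnson, Lokshtanov, and Vigoda~\cite{HLV} showed that $\omega$-colorable labeled chordal graphs on $n$ vertices can be counted, and sampled uniformly, with $O(n^7)$ arithmetic operations, which is $O(n^9\log n)$ time. They asked for substantially faster exact algorithms. They also asked for a fast sampler that gives every chordal graph nearly the correct probability. The following two theorems answer both questions. Throughout the paper $2\le\omega\le n$, since the case $\omega=1$ is trivial. Taking $\omega=n$ gives all chordal graphs.

\begin{theorem}\label{thm:count}
The number of $\omega$-colorable labeled chordal graphs on $n$ vertices can be computed deterministically with $O(n\omega\log^2 n\log\log n)$ arithmetic operations on integers of $O(n(\omega+\log n))$ bits, and hence in $\tO(n^2\omega^2)$ time.
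\end{theorem}

\begin{theorem}\label{thm:sample}
There are an absolute constant $C$ and an algorithm that, given $n$ and $\omega$, outputs an exactly uniform $\omega$-colorable labeled chordal graph on $n$ vertices. Its expected running time is $O(n\omega)$ if $\omega\ge C\log n$, and $n\log^{O(1)}n$ otherwise.
\end{theorem}

Here $\tO$ hides factors polylogarithmic in $n$. Time is measured on a RAM with $O(\log n)$-bit words that can read one fair random bit per step. Theorem~\ref{thm:sample} assumes no precomputed tables.

To see how tight Theorem~\ref{thm:sample} is, fix a clique on $j=\lfloor\omega/2\rfloor$ vertices and join each other vertex to an arbitrary subset of it. This gives $2^{j(n-j)}\ge 2^{n\omega/6}$ chordal graphs, all $\omega$-colorable. Every terminating run of an exact sampler must therefore read at least $n\omega/6$ random bits. So our sampler is optimal up to a constant factor for $\omega\ge C\log n$, and up to a polylogarithmic factor for smaller $\omega$. If drawing a random integer counts as one arithmetic operation, we also obtain a \emph{worst-case} sampling bound of $\tO(n\omega^2)$ operations (Proposition~\ref{prop:recursive}).

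The fast sampler rests on a description of the typical graph. Recall that a \emph{$k$-tree} is built from a clique on $k+1$ vertices by repeatedly joining a new vertex to a clique on $k$ vertices. A vertex is \emph{simplicial} if its neighborhood is a clique.

\begin{theorem}\label{thm:structure}
There is an absolute constant $C$ such that the following holds for $\omega\ge C\log n$. With probability at least $1-2^{-\omega/300}$, a uniform $\omega$-colorable labeled chordal graph on $n$ vertices consists of a $k$-tree on at most $k+1+64n/\omega$ vertices, for some $k<\omega$, together with an independent set of simplicial vertices.
\end{theorem}

The same tools give a deterministic $(1\pm\eps)$-approximation of the count in time $n\log^{O(1)}(n/\eps)$, for every $\omega$ (Theorem~\ref{thm:approx}).

\subsection{Earlier Work on Enumerating Chordal Graphs}

Wormald~\cite{Wormald} decomposed chordal graphs according to connectivity and obtained generating-function equations that yield an exponential-time counting algorithm. Bender, Richmond, and Wormald~\cite{BRW} proved that almost every labeled chordal graph is \emph{split}, that is, its vertices can be partitioned into a clique and an independent set. Theorem~\ref{thm:structure} is an analogue of their result for restricted clique size. For fixed $\omega$, Castellv\'i, Drmota, Noy, and Requil\'e~\cite{CDNR} used Wormald's decomposition to find the asymptotic number of $\omega$-colorable chordal graphs.

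The algorithm of~\cite{HLV} is a dynamic program over the \emph{evaporation sequence}, which is obtained by deleting all simplicial vertices in rounds. That paper also treats the unrestricted case approximately, by way of split graphs, in time $O(n^3\log n\log^7(1/\eps))$. The dynamic program has since been adapted to unlabeled graphs, for sampling by H\'ebert-Johnson and Lokshtanov~\cite{HL} and for counting by Sun~\cite{Sun}. Very recently, Zou, Wang, Chang, Wang, and Ku\v{z}elka~\cite{Zou} proved a general theorem on graphs of bounded treewidth. It counts $\omega$-colorable chordal graphs with $f(\omega)n^2$ operations, where their bound on $f$ is non-elementary. We know of no earlier improvement on $O(n^7)$ for general $\omega$.

\subsection{Methods}

As in~\cite{Wormald,HLV}, we root graphs at a clique $X$, and as in~\cite{HLV} we classify the components of $G-X$ by their neighborhoods in $X$. The difficult case is a component whose neighborhood is all of $X$, because there is no obvious way to enlarge the root. The evaporation sequence makes a canonical choice, at the price of several additional parameters. We instead sum over all enlargements with alternating signs. The common neighbors of $X$ in such a component induce a connected chordal graph, and the alternating count of the nonempty cliques of a connected chordal graph is $1$. The latter fact is well known (see, e.g.,~\cite{Dohmen}), and its role here resembles that of the dissymmetry theorem in~\cite{CDNR}. The resulting recurrences have only two parameters.

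Signs are an obstacle to sampling, so we use two other decompositions for that purpose. For small $\omega$, distinguishing one vertex gives recurrences without subtraction. We apply the recursive method~\cite{FZV} with the certified floating-point technique of Denise and Zimmermann~\cite{DZ} and online multiplication~\cite{vdH}. This combination is known for fixed specifications (see~\cite{DPT}). Our specification grows with $\omega$, so we need bounds on the numerical precision that are uniform in $\omega$.

For large $\omega$, we encode elimination orderings by trees. Nearly all encodings have a simple form that can be sampled directly. The others are handled by a polynomial-time procedure that is called too rarely to affect the expected time. A rarely called slow procedure is also used in~\cite{HL}.

\subsection{Overview of the Paper}

Section~\ref{sec:count} presents the counting recurrences and deduces Theorem~\ref{thm:count}. The recurrences are proved in Section~\ref{sec:proofs}. Sections~\ref{sec:small} and~\ref{sec:large} give the samplers for small and large $\omega$, which together prove Theorem~\ref{thm:sample}. Section~\ref{sec:large} also proves Theorem~\ref{thm:structure}. Approximate counting is treated in Section~\ref{sec:approx}.

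\section{Preliminaries}

Logarithms are to base $2$, and $[k]=\{1,\dots,k\}$. The empty set counts as a clique. For a vertex set $D$, we write $N(D)$ for the set of vertices outside $D$ that have a neighbor in $D$. The coefficient of $z^k$ in a power series $T$ is denoted by $T[k]$.

A chordal graph is $\omega$-colorable if and only if its cliques have at most $\omega$ vertices~\cite{BP}. We call such a graph \emph{admissible}, and let $a(k)$ be the number of admissible graphs on $[k]$. Induced subgraphs of admissible graphs are admissible. We use three standard facts; see~\cite{BP} for the first two and~\cite{GRE} for the third.
\begin{enumerate}
\item[(F1)] If $K\ne V(G)$ is a clique of a chordal graph $G$, then $G$ has a simplicial vertex outside $K$.
\item[(F2)] If the vertex sets of two chordal graphs meet in a clique of both, then their union is chordal, and each of its cliques lies in one of the two graphs. We call this operation \emph{gluing}.
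\item[(F3)] A chordal graph on $k$ vertices has a clique whose deletion leaves no component with more than $k/2$ vertices.
\end{enumerate}
By (F1) and induction, an admissible graph on $k$ vertices has at most $(k+1)2^\omega$ cliques. Adding an isolated vertex, or deleting a simplicial one, therefore shows that
\begin{equation}\label{eq:growth}
a(k)\le a(k+1)\le (k+1)^2\,2^{\omega}a(k).
\end{equation}

Arithmetic operations are addition, subtraction, multiplication, and division with remainder. An \emph{online product} of two sequences reads the pairs $(p_0,q_0),(p_1,q_1),\dots$ in order, and outputs $\sum_{i=0}^k p_iq_{k-i}$ before reading the pair with index $k+1$.

\begin{lemma}[\cite{CK,vdH}]\label{lem:online}
Over any commutative ring, polynomials of degree at most $N$ can be multiplied with $O(N\log N\log\log N)$ ring operations, and the first $N$ terms of an online product can be computed with $O(N\log^2N\log\log N)$ ring operations.
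\end{lemma}

For integer sequences with $\beta$-bit entries, working modulo a large enough integer gives an online product in time $N(\beta+\log N)^{O(1)}$.

The next lemma is the lazy evaluation technique of~\cite{DZ}. It allows exact random choices to be made from approximate weights.

\begin{lemma}\label{lem:lazy}
For every $d$ there is a constant $c$ with the following property. Let $p_1,\dots,p_s$, where $s\le n^3$, be a rational probability distribution that can be computed exactly in time $n^d$. Suppose that its partial sums can be produced one after another, each with additive error at most $n^{-c}$. Then we can draw $i$ with probability exactly $p_i$, using at most the first $i$ approximate partial sums and $O(\log n)$ further expected time.
\end{lemma}

\begin{proof}
Let $U$ be uniform in $[0,1)$. We want the first $i$ with $p_1+\dots+p_i>U$. Put $\eta=n^{-c}$, and read $O(\log n)$ bits of $U$ to get $U'$ with $U'\le U<U'+\eta$. Scan the approximate partial sums until one exceeds $U'-2\eta$. No earlier index can be the answer. If this sum also exceeds $U'+2\eta$, then its index is the answer.

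Otherwise $U$ is within $4\eta$ of a true partial sum, which has probability at most $8s\eta$. In that case we compute the distribution exactly and read bits of $U$ until the answer is determined. After $t$ further bits it is undetermined with conditional probability at most $2s2^{-t}$. So this case takes $n^{O(d+1)}$ expected time, and it contributes $O(1)$ overall if $c$ is large enough.
\end{proof}

\section{Counting labeled chordal graphs}\label{sec:count}

\subsection{Setup for the counting algorithm}

For $0\le x\le\omega$, fix a set $X$ of $x$ vertices that is disjoint from the positive integers. We call $X$ the \emph{root}. A component $D$ of $G-X$ is \emph{full} if $N(D)=X$.

\begin{definition}
Let $f_x(k)$ be the number of admissible graphs $G$ on $X\cup[k]$ in which $X$ is a clique. Let $c_x(k)$ be the number of these graphs in which $[k]$ is a single full component of $G-X$, with $c_x(0)=0$. Finally, let
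\[
s_x(k)=\sum_{j=0}^x\binom xj c_j(k).
\]
\end{definition}

Thus $f_x(0)=1$ and $f_0(k)=a(k)$, while $c_0(k)$ counts connected admissible graphs.

\subsection{Recurrences for the counting algorithm}

The first recurrence separates one component of $G-X$ from the others.

\begin{lemma}\label{lem:f}
For $0\le x\le\omega$ and $k\ge1$,
\[
f_x(k)=\sum_{i=1}^k\binom{k-1}{i-1}s_x(i)\,f_x(k-i).
\]
\end{lemma}

The second replaces the analysis of evaporation sequences.

\begin{lemma}\label{lem:c}
For $0\le x\le\omega$ and $k\ge1$,
\[
c_x(k)=\sum_{\ell=1}^{\min\{k,\,\omega-x\}}(-1)^{\ell-1}\binom k\ell f_{x+\ell}(k-\ell)\;-\;\sum_{i=1}^{k-1}\binom ki c_x(i)\,f_x(k-i).
\]
\end{lemma}

Both lemmas are proved in Section~\ref{sec:proofs}. For $k=1,2,\dots,n$ in turn, they determine all values $c_x(k)$, then all $s_x(k)$, and then all $f_x(k)$. Direct evaluation already needs only $O(n^2\omega)$ operations. For example, when $\omega$ imposes no restriction, we get
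\[
c_x(1)=1,\qquad c_x(2)=2^{x+1}-1,\qquad c_x(3)=3\cdot4^x+12\cdot3^x-12\cdot2^x+1.
\]
Continuing gives $c_0(4)=35$ and $c_0(5)=541$, in agreement with the values in~\cite{HLV}.

\subsection{Proof of Theorem~\ref{thm:count}}

Let $F_x$, $C_x$, and $S_x$ be the exponential generating functions of $f_x$, $c_x$, and $s_x$, so that $F_x[k]=f_x(k)/k!$, and so on. The recurrences become
\begin{align}
C_x[k]&=\sum_{\ell=1}^{\min\{k,\,\omega-x\}}\frac{(-1)^{\ell-1}}{\ell!}F_{x+\ell}[k-\ell]-\sum_{i=1}^{k-1}C_x[i]\,F_x[k-i],\label{eq:C}\\
\frac{S_x[k]}{x!}&=\sum_{j=0}^x\frac{C_j[k]}{j!}\cdot\frac1{(x-j)!},\label{eq:S}\\
F_x[k]&=S_x[k]+\frac1k\sum_{i=1}^{k-1}iS_x[i]\,F_x[k-i].\label{eq:F}
\end{align}
We evaluate them in rounds $k=1,\dots,n$. There are three kinds of sums.

For fixed $x$, the sums over $i$ in \eqref{eq:C} and \eqref{eq:F} involve only earlier rounds. They are the terms of two online products of length at most $n$. This gives $2(\omega+1)$ such products.

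For fixed $k$, equation \eqref{eq:S} for all $x$ is one multiplication of polynomials of degree $\omega$. This gives $n$ such multiplications.

For the sum over $\ell$, fix $d=x+k$ and consider the diagonal sequence $F_{d-h}[h]$, where $\max\{0,d-\omega\}\le h\le\min\{d,n\}$. It has at most $\omega+1$ terms, and its term with index $h$ is known after round $h$. The sum over $\ell$ is its convolution with the fixed sequence $\big((-1)^{\ell-1}/\ell!\big)_{\ell\ge1}$, and uses only terms with $h<k$. This gives at most $2n+1$ online products of length at most $\omega+1$.

By Lemma~\ref{lem:online}, the total is $O(n\omega\log^2n\log\log n)$ ring operations. We divide only by products of integers in $[n]$. Choose a prime $p$ with $n<p\le2n$. By \eqref{eq:growth}, there is a power $p^e$ with $O(n(\omega+\log n))$ bits that exceeds $a(2n)$, and hence exceeds every $f_x(k)$ with $k\le n$. We perform the whole computation modulo $p^e$. Finding $p$ and the inverses of $1,\dots,n$ takes $O(n\log n)$ operations. The answer $a(n)$ is the least nonnegative residue of $n!\,F_0[n]$. With fast integer arithmetic, each operation takes $\tO(n\omega)$ time. \qed

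\medskip
The algorithm obtains the entire table $(f_x(k))_{x\le\omega,\,k\le n}$. Joining each non-root vertex to a proper subset of $X$ shows that $f_x(k)\ge(2^x-1)^k$. So this table has $\Theta(n\omega)$ entries and $\Omega(n^2\omega^2)$ bits. For computing the table, both the operation count and the running time are optimal up to polylogarithmic factors. We do not claim this for the single number $a(n)$.

\section{Proofs of the counting recurrences}\label{sec:proofs}

\subsection{Chordal graph properties}

The following facts are elementary, and we include their proofs for completeness.

\begin{lemma}\label{lem:path}
In a chordal graph, a vertex that lies outside an induced path and is adjacent to both of its ends is adjacent to the whole path.
\end{lemma}

\begin{proof}
Otherwise two consecutive neighbors of this vertex along the path are at distance at least two, and they close an induced cycle of length at least four.
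\end{proof}

\begin{lemma}\label{lem:common}
Let $X$ be a clique of a chordal graph $G$, and let $A$ be the set of vertices outside $X$ that are adjacent to every vertex of $X$.
\begin{enumerate}
\item[(a)] A component $D$ of $G-X$ meets $A$ if and only if it is full, and in that case $G[D\cap A]$ is connected.
\item[(b)] If $B$ is a component of $G-(X\cup A)$, then $N(B)$ is a clique that does not contain $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A component that meets $A$ is clearly full. Conversely, let $D$ be full, and choose $v\in D$ with as many neighbors in $X$ as possible. Suppose that some $y\in X$ is not adjacent to $v$. Take a shortest path in $D$ from $v$ to a neighbor $v'$ of $y$. Appending $y$ gives an induced path. Every neighbor of $v$ in $X$ is adjacent to both ends of this path, and hence to $v'$ by Lemma~\ref{lem:path}. So $v'$ has more neighbors in $X$ than $v$, a contradiction. Thus $v\in A$. Moreover, a shortest path in $D$ between two vertices of $A$ lies in $A$, again by Lemma~\ref{lem:path}.

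(b) We have $N(B)\subseteq X\cup A$, so two non-adjacent vertices of $N(B)$ would both lie in $A$. A shortest path between them with interior in $B$ would then lie in $A$ by Lemma~\ref{lem:path}, which is impossible. Hence $N(B)$ is a clique. Applying (a) to this clique gives a vertex of $B$ that is adjacent to all of $N(B)$. This vertex is not in $A$, so $X\not\subseteq N(B)$.
\end{proof}

\begin{lemma}\label{lem:euler}
The number of components of a chordal graph equals $\sum_L(-1)^{|L|-1}$, where $L$ ranges over its nonempty cliques.
\end{lemma}

\begin{proof}
Both sides vanish for the graph with no vertices. Otherwise delete a simplicial vertex $v$. The sum decreases by $\sum_{Y\subseteq N(v)}(-1)^{|Y|}$, which is $1$ if $v$ is isolated and $0$ if not. The number of components decreases by the same amount.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:f} and~\ref{lem:c}}

\begin{proof}[Proof of Lemma~\ref{lem:f}]
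Let $D$ be the component of $G-X$ that contains the vertex $1$, and suppose that $|D|=i$ and $|N(D)|=j$. There are $\binom{k-1}{i-1}$ choices for $D$ and $\binom xj$ for $N(D)$. There are then $c_j(i)$ choices for $G[D\cup N(D)]$ and $f_x(k-i)$ for $G-D$. These choices determine $G$. By (F2), every combination of choices gives an admissible graph.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:c}]
Count the pairs $(G,D)$ in which $G$ is counted by $f_x(k)$ and $D$ is a full component of $G-X$. The preceding decomposition shows that their number is
\[
\sum_{i=1}^k\binom ki c_x(i)f_x(k-i).
\]
For a fixed $G$, Lemma~\ref{lem:common}(a) says that the number of full components equals the number of components of $G[A]$. By Lemma~\ref{lem:euler}, this is $\sum_L(-1)^{|L|-1}$, taken over the nonempty sets $L\subseteq[k]$ for which $X\cup L$ is a clique. Now exchange the sums over $G$ and $L$. A fixed set $L$ of size $\ell$ occurs for $f_{x+\ell}(k-\ell)$ graphs if $x+\ell\le\omega$, and for none otherwise. Equating the two counts and isolating the term $i=k$ proves the lemma.
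\end{proof}

\section{Sampling when $\omega$ is small}\label{sec:small}

The lemmas and the proposition in this section hold for every $\omega$. We assume $\omega=O(\log n)$ only in the final subsection.

\subsection{Recurrences without subtraction}

Let $x\ge0$ and $\ell\ge1$ with $x+\ell\le\omega$. Consider admissible graphs whose root is a clique $X\cup L$, where $X$ and $L$ are disjoint, $|X|=x$, and $|L|=\ell$. We define three exponential generating functions, in which $z$ marks the non-root vertices.
\begin{itemize}
\item $H_{x,\ell}$ counts the graphs in which every component of $G-(X\cup L)$ has a neighbor in $L$.
\item $R_{x,\ell}$ counts the graphs in which there is exactly one component, and it has a neighbor in $L$.
\item $P_{x,\ell}$ counts the graphs in which there is exactly one component, and its neighborhood contains $L$ but does not contain $X$. In particular, $P_{0,\ell}=0$.
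\end{itemize}
Lemma~\ref{lem:common}(a) gives $C_\omega=0$. Let $\cT$ consist of $F_0$, the series $C_x$ with $x<\omega$, all $H_{x,\ell}$ and $R_{x,\ell}$, and the $P_{x,\ell}$ with $x\ge1$. There are $O(\omega^2)$ of these series. The constant terms of $F_0$ and $H_{x,\ell}$ are $1$, and all other constant terms are $0$.

\begin{lemma}\label{lem:positive}
For $k\ge1$ we have the following, where $x<\omega$ in \eqref{eq:pC}:
\begin{align}
kC_x[k]&=H_{x,1}[k-1]+\sum_{\ell=1}^{\omega-x}\frac1{\ell!}\sum_{i=1}^{k-\ell}iP_{x,\ell}[i]\,H_{x,\ell}[k-\ell-i],\label{eq:pC}\\
R_{x,\ell}[k]&=\sum_{j=1}^{x+\ell}\left(\binom{x+\ell}j-\binom xj\right)C_j[k],\qquad
P_{x,\ell}[k]=\sum_{j=0}^{x-1}\binom xjC_{j+\ell}[k],\label{eq:pR}\\
kH_{x,\ell}[k]&=\sum_{i=1}^kiR_{x,\ell}[i]\,H_{x,\ell}[k-i],\qquad
kF_0[k]=\sum_{i=1}^kiC_0[i]\,F_0[k-i].\label{eq:pH}
\end{align}
\end{lemma}

\begin{proof}
The equations in \eqref{eq:pR} classify the single component by its neighborhood. Multiplied by $(k-1)!$, the left sides of \eqref{eq:pC} and \eqref{eq:pH} count graphs with a distinguished non-root vertex $v$. The equations in \eqref{eq:pH} split off the component that contains $v$.

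For \eqref{eq:pC}, let $G$ be counted by $c_x(k)$, and let $A$ be as in Lemma~\ref{lem:common}. Then $A\ne\emptyset$. Suppose first that $v\in A$. Since $G-X$ is connected, $G$ with $L=\{v\}$ is counted by $H_{x,1}$. Conversely, in any graph counted by $H_{x,1}$, the vertices outside $X$ form one full component. This gives the first term.

Suppose next that $v\notin A$. Let $B$ be the component of $G-(X\cup A)$ that contains $v$. Put $L=N(B)\setminus X$, $\ell=|L|$, and $i=|B|$. The set $L$ lies in $A$, and it is nonempty because $G-X$ is connected. By Lemma~\ref{lem:common}(b), $X\cup L$ is a clique and $X\not\subseteq N(B)$. So $G[X\cup L\cup B]$ is counted by $P_{x,\ell}$. Since $G-X$ is connected, every other component of $G-(X\cup L)$ has a neighbor in $L$. So $G-B$ is counted by $H_{x,\ell}$.

Conversely, glue any two such graphs along $X\cup L$, and distinguish a vertex $v$ in the component $B$ of the first. The result is admissible, and its vertices outside $X$ form one full component. We have $B\cap A=\emptyset$ because $X\not\subseteq N(B)$, and $N(B)\subseteq X\cup L\subseteq X\cup A$. Hence $B$ is the component of $G-(X\cup A)$ containing $v$, and the decomposition recovers $B$ and $L$. This bijection gives the double sum.
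\end{proof}

\subsection{The recursive sampler}

To sample a graph with $k$ non-root vertices from the class of $T\in\cT$, proceed as follows. If $k=0$, return the root. Otherwise choose a term on the right side of the equation for $T[k]$, with probability proportional to its value. Recursively sample the one or two graphs in that term, and glue them as in the proof of Lemma~\ref{lem:positive}. In \eqref{eq:pR}, choose the neighborhood uniformly among those counted by the coefficient of the chosen term. Labels are assigned only at the very end, by a uniformly random permutation.

\begin{proposition}\label{prop:recursive}
Started with $T=F_0$ and $k=n$, this procedure returns a uniform admissible graph on $[n]$. Suppose that drawing a uniform integer from a given range counts as one operation. Then, after $\tO(n\omega^2)$ arithmetic operations of preprocessing, each sample takes $O(n\omega\log n)$ operations in the worst case.
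\end{proposition}

\begin{proof}
We show by induction over the recursion that each call returns a uniform member of its class once its non-root vertices are labeled at random. Multiplied by $(k-1)!$, a term of \eqref{eq:pC} or \eqref{eq:pH} is the number of pairs $(G,v)$ of a given shape. Such a pair corresponds to a distribution of the labels among the pieces, a labeled graph for each piece, and a choice of $v$ in the designated piece. A uniform labeling of the whole graph distributes the labels uniformly and labels the pieces independently and uniformly. The order in which root vertices are identified is immaterial, because each class is invariant under permutations of $X$ and of $L$. So the procedure returns the graph of a uniform pair $(G,v)$, and every graph belongs to exactly $k$ pairs. The case of \eqref{eq:pR} is immediate.

In round $k$ of the preprocessing, we evaluate \eqref{eq:pC}, \eqref{eq:pR}, and \eqref{eq:pH} in this order. This needs $O(\omega^2)$ online products overall. The sums in \eqref{eq:pR} cost $O(\omega^2)$ operations per round, because $R_{x,\ell}=S_{x+\ell}-S_x$ and, by Pascal's rule, $P_{x+1,\ell}=P_{x,\ell}+P_{x,\ell+1}+C_{x+\ell}$. Working modulo $p^e$ as before recovers the integers $k!\,T[k]$. Each integer weight needed by the sampler is obtained from these and the factorials with $O(1)$ operations.

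Every call for a series $C_x$ creates a vertex, and every other call with $k>0$ leads directly or through $R_{x,\ell}$ to its own call for some $C_j$. So there are $O(n)$ calls. Choosing a neighborhood, passing down a root, and writing the edges of a new vertex each take $O(\omega)$ operations. To choose a term, we scan the terms in increasing order of the size of the smaller piece, as in~\cite{FZV}; the first term of \eqref{eq:pC} comes first. A split into pieces of sizes $i$ and $i'$ is then found after $O(\omega(1+\min\{i,i'\}))$ terms. Each vertex lies in the smaller piece at most $\log n$ times, so $O(n\omega\log n)$ terms are scanned in total.
\end{proof}

\subsection{Approximating the tables}

The exact tables are too large to write down in near-linear time. Fast multiplication also does not preserve relative accuracy when its inputs have very different magnitudes. We overcome this by showing that all our sequences are close to one geometric progression. Put $\Lambda=\omega+\log n$ and $\alpha(k)=F_0[k]=a(k)/k!$. All implied constants are absolute.

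\begin{lemma}\label{lem:compare}
For $T\in\cT$ and $1\le k\le n$, we have $|\log T[k]-\log\alpha(k)|=O(\Lambda^2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:growth}, it suffices to prove $a(k-1)\le k!\,T[k]\le a(k+\omega)$. The upper bound holds because roots have at most $\omega$ vertices.

For the lower bound, take an admissible graph on $[k-1]$. Add the vertex $k$, and join it to the least vertex of each component and to all of a root clique of size $j<\omega$. The result is admissible by (F2), so $c_j(k)\ge a(k-1)$. The remaining cases follow from the coefficientwise inequalities $H_{x,\ell}\ge R_{x,\ell}\ge C_1$ and $F_0\ge C_0$, together with $P_{x,\ell}\ge C_\ell$ for $x\ge1$.
\end{proof}

\begin{lemma}\label{lem:geometric}
For $1\le t\le n$ and $0\le k\le\min\{2t,n\}$, we have $|\log\alpha(k)-\frac kt\log\alpha(t)|=O(\Lambda^3)$.
\end{lemma}

\begin{proof}
We first find $\beta=O(\Lambda^3)$ such that
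\begin{equation}\label{eq:additive}
|\log\alpha(p+q)-\log\alpha(p)-\log\alpha(q)|\le\beta\qquad\text{whenever }p+q\le n.
\end{equation}
We may assume $p,q\ge1$. Counting graphs with two components gives $2\alpha(p+q)\ge C_0[p]\,C_0[q]$. With Lemma~\ref{lem:compare}, this proves one direction.

For the other direction, we use the usual argument that bounds pathwidth by treewidth (cf.~\cite{KS}). Order the vertices of an admissible graph on $h$ vertices by listing a clique from (F3), followed by the remaining components one at a time, each ordered recursively. In any prefix, a vertex with a neighbor outside the prefix lies in that clique or in the one partially listed component. By induction, there are at most $\omega(1+\log h)$ such vertices.

Now let $G$ be admissible on $[p+q]$. Let $U$ be its prefix of size $p$, and let $Z$ be the set of vertices of $U$ with a neighbor outside $U$. Then $|Z|\le s$, where $s=\lfloor\omega(1+\log n)\rfloor=O(\Lambda^2)$. The graph $G$ is determined by $U$, $G[U]$, $Z$, and the subgraph induced by $Z\cup([p+q]\setminus U)$. Hence
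\[
a(p+q)\le\binom{p+q}p\,a(p)\,(n+1)^s\,a(q+s).
\]
Since $a(q+s)\le2^{O(s\Lambda)}a(q)$ by \eqref{eq:growth}, we obtain \eqref{eq:additive}.

Put $\psi(k)=\log\alpha(k)-\frac kt\log\alpha(t)$ and $M=\max_{0\le k\le t}|\psi(k)|$. Then $\psi(t)=0$, and $\psi$ is additive up to an error of $\beta$. For $k\le t/2$, comparison with $\psi(2k)$ gives $|\psi(k)|\le(M+\beta)/2$. For $t/2<k\le t$, we get $|\psi(k)|\le|\psi(t-k)|+\beta\le(M+3\beta)/2$. Thus $M\le3\beta$. Finally, for $t<k\le\min\{2t,n\}$ we have $|\psi(k)|\le|\psi(k-t)|+\beta\le4\beta$.
\end{proof}

\begin{lemma}\label{lem:tables}
Given $b\ge1$, floating-point approximations to all $T[k]$ with $T\in\cT$ and $k\le n$, each with relative error at most $2^{-b}$, can be computed in time $n(\Lambda+b)^{O(1)}$.
\end{lemma}

\begin{proof}
We work in stages $t=1,2,4,\dots$, for $t<n$. Stage $t$ starts with an estimate of $\alpha(t)$ that is correct within a factor of $2$, and approximates all coefficients up to index $\min\{2t,n\}$. Initially $\alpha(1)=1$.

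By \eqref{eq:growth}, $|\log\alpha(t)|=O(t\Lambda)$. So binary search finds a positive dyadic rational $\rho$ with $O(\Lambda)$ bits such that $\frac18\le\rho^t\alpha(t)\le8$. By Lemmas~\ref{lem:compare} and~\ref{lem:geometric}, the scaled coefficients $\rho^kT[k]$ with $1\le k\le\min\{2t,n\}$ all lie in $[2^{-\gamma},2^\gamma]$, where $\gamma$ is a fixed multiple of $\Lambda^3$. They satisfy the equations of Lemma~\ref{lem:positive}, except that in \eqref{eq:pC} the first term is multiplied by $\rho$, and $1/\ell!$ is replaced by $\rho^\ell/\ell!$.

We evaluate these equations starting from $k=1$. Each new coefficient is computed exactly from the stored ones and is then rounded to a multiple of $2^{-\tau}$. Let $\eta=2^{-b}/(10n)$. Choose $\tau=\gamma+b+O(\log n)$ so that rounding a number that is at least $2^{-\gamma-1}$ changes its natural logarithm by at most $\eta$.

We claim that the error in the natural logarithm of a stored coefficient with index $k\ge1$ is at most
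\[
(3k-2)\eta\ \text{ for }C_x,\qquad(3k-1)\eta\ \text{ for }R_{x,\ell}\text{ and }P_{x,\ell},\qquad3k\eta\ \text{ for }H_{x,\ell}\text{ and }F_0.
\]
Such errors add under multiplication, and they do not increase under addition of positive terms. By induction, the errors before rounding in \eqref{eq:pC}, \eqref{eq:pR}, and \eqref{eq:pH} are therefore at most $(3k-3)\eta$, $(3k-2)\eta$, and $(3k-1)\eta$, respectively. In particular, the number being rounded is at least $2^{-\gamma-1}$, so rounding adds at most $\eta$. This proves the claim. Dividing by $\rho^k$ in floating point then gives the required accuracy.

After multiplication by $2^\tau$, the stored values are integers with $O(\gamma+\tau)$ bits. A stage consists of $O(\omega^2)$ online products of such integers and $t(\Lambda+b)^{O(1)}$ other work. Summing over the stages proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sample} for $\omega<C\log n$}

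Run the sampler of Proposition~\ref{prop:recursive}, and choose each term by Lemma~\ref{lem:lazy}. The exact probabilities can be computed in polynomial time, with an absolute exponent. Lemma~\ref{lem:tables} with $b=O(\log n)$ supplies sufficiently accurate weights in time $n\log^{O(1)}n$. The sampler scans $O(n\omega\log n)$ terms, each in polylogarithmic time. The neighborhoods and the final permutation are chosen exactly, by drawing uniform integers with $O(\log n)$ bits by rejection. The output is exactly uniform, and the expected time is $n\log^{O(1)}n$ for any fixed $C$. \qed

\section{Sampling when $\omega$ is large}\label{sec:large}

In this section $\omega\ge C\log n$, where $C$ is a sufficiently large absolute constant. In particular, $\omega$ itself is large. The letter $k$ now denotes the clique number minus one, and $N=n-k-1$.

\subsection{Codes}

\begin{definition}
Let $0\le k<\omega$. A \emph{code of width $k$} consists of a set $K\subseteq[n]$ of size $k+1$, a tree with root node $K$ whose other nodes are the vertices in $[n]\setminus K$, and a set $Y_v$ of at most $k$ vertices for each $v\notin K$. We require that
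\[
Y_v\subseteq K\ \text{ if the parent of $v$ is $K$},\qquad u\in Y_v\subseteq Y_u\cup\{u\}\ \text{ if the parent of $v$ is a vertex $u$}.
\]
The \emph{graph} of the code is obtained by making $K$ a clique and joining each $v\notin K$ to $Y_v$. A vertex $v\notin K$ is \emph{saturated} if $|Y_v|=k$. The code is \emph{simple} if every vertex that has a child is saturated.
\end{definition}

The set $Y_v$ consists of vertices of $K$ and ancestors of $v$. If the vertices are added from the root downward, each is joined to an existing clique. So the graph $G$ of a code is admissible, and $K$ is a maximum clique. The other maximum cliques are the sets $Y_v\cup\{v\}$ with $v$ saturated. We give a code with $m$ saturated vertices the \emph{weight} $1/(m+1)$, which is the reciprocal of the number of maximum cliques of $G$.

Conversely, let $G$ be admissible, and let $K$ be a maximum clique. Using (F1), repeatedly delete the least simplicial vertex $v$ outside $K$, and let $Y_v$ be its neighborhood at that time. The parent of $v$ is $K$ if $Y_v\subseteq K$, and otherwise it is the next vertex of $Y_v$ to be deleted. This gives a code, which we call the \emph{canonical} code of $(G,K)$. It can be computed in polynomial time. For every admissible $G$,
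\begin{equation}\label{eq:one}
\text{the canonical codes with graph $G$ have total weight $1$.}
\end{equation}

\begin{lemma}\label{lem:unique}
If $(G,K)$ has a simple code, then it has no other code. In particular, simple codes are canonical.
\end{lemma}

\begin{proof}
We use induction on the number of vertices outside $K$. Let $\Gamma$ be a simple code and $\Gamma'$ any code of $(G,K)$. Let $v\notin K$ be a leaf of $\Gamma'$. Then $N(v)=Y'_v$ is a clique. If $v$ had a child $u$ in $\Gamma$, then $v$ would be saturated in $\Gamma$, and $Y_v\cup\{v,u\}$ would be a clique with $k+2$ vertices. So $v$ is also a leaf of $\Gamma$, and $Y_v=N(v)=Y'_v$. By induction, the codes agree after $v$ is deleted. In both codes, the parent of $v$ is $K$ if $Y_v\subseteq K$, and the deepest vertex of $Y_v$ otherwise.
\end{proof}

Simple codes have an explicit count. It uses the same Cayley-type formula as the enumeration of $k$-trees~\cite{BeP}.

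\begin{lemma}\label{lem:simple}
For fixed $K$ and $k\ge3$, the number of simple codes with $m$ saturated vertices is
\[
J(k,m)=\binom Nm(k+1)(k+1+km)^{m-1}Q^{N-m},\qquad Q=2^{k+1}-k-2+m(2^k-k-1).
\]
A uniform such code can be generated in expected time $O(n(k+\log n))$.
\end{lemma}

\begin{proof}
Choose the set of saturated vertices. Together with $K$, they form a subtree. There are $k+1$ choices of $Y_v$ for a saturated child of $K$, and $k$ choices for a saturated child of a saturated vertex. For $m\ge1$, the Pr\"ufer sequence of the subtree has length $m-1$. In it, $K$ occurs once less than its number of children in the subtree, and each saturated vertex occurs once per child in the subtree. Summing over all sequences gives $(k+1)(k+1+km)^{m-1}$. This expression is also correct for $m=0$.

Each remaining vertex independently chooses a parent and a set $Y_v$ of size less than $k$. The root offers $2^{k+1}-k-2$ options, and each saturated vertex offers $2^k-k-1$.

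To sample, choose the saturated vertices uniformly. Draw the Pr\"ufer entries independently, with weight $k+1$ on $K$ and weight $k$ on each saturated vertex. Then choose their sets $Y_v$ uniformly, from the root downward. For each remaining vertex, choose uniformly among all $(m+2)2^k$ pairs of a parent and a set, ignoring the size restriction, and repeat until $|Y_v|<k$. Each attempt succeeds with probability at least $1/2$ and takes $O(k+\log n)$ expected time.
\end{proof}

\subsection{Almost all codes are regular}

Call a code \emph{regular} if it is simple, has width $k\ge\omega/8$, and has $m\le64n/\omega$ saturated vertices. There are $O(n)$ such pairs $(k,m)$. The regular codes with parameters $(k,m)$ have total weight
\[
W(k,m)=\binom n{k+1}\frac{J(k,m)}{m+1}.
\]
Let $W$ be the total \emph{weight} of all regular codes, and let $I$ be the \emph{number} of irregular codes.

\begin{lemma}\label{lem:rare}
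If $\omega\ge C\log n$, then $I\le2^{-\omega/300}W$.
\end{lemma}

\begin{proof}
We bound three kinds of irregular codes.

\medskip
\textbf{Small width.} There are at most $2^n(n2^{k+1})^n$ codes of width $k$, and hence at most $(8n)^n2^{n\omega/8}$ codes of width less than $\omega/8$. For $k_1=\lfloor\omega/2\rfloor-1$, we have $k_1\ge\omega/3$ and $n-k_1-1\ge n/2$. So $W\ge W(k_1,0)\ge2^{k_1n/2}\ge2^{n\omega/6}$. The codes of small width thus number at most $(8n2^{-\omega/24})^nW\le8n2^{-\omega/24}W$.

\medskip
For the rest of the proof, fix $k\ge\omega/8$ and $K$. Define
\[
\Phi(m)=\binom Nm k^m\,2^{k(N-m)}(m+2)^N,\qquad\Phi^*=\max_{0\le m\le N}\Phi(m).
\]
Since $k+1+km\le k(m+2)$ and $Q\le(m+2)2^k$, we have $J(k,m)\le\Phi(m)$. In the other direction,
\[
(k+1)(k+1+km)^{m-1}\ge\frac{(k(m+1))^m}{m+1}\ge\frac{(k(m+2))^m}{e(m+1)}.
\]
Also $Q\ge(m+2)2^k\big(1-(k+1)2^{-k}\big)$, and $\big(1-(k+1)2^{-k}\big)^n\ge1/2$. Therefore
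\begin{equation}\label{eq:lower}
\frac{J(k,m)}{m+1}\ge\frac{\Phi(m)}{6n^2}.
\end{equation}

\textbf{Simple codes with too many saturated vertices.} If $m>64n/\omega$, then $m>8n/k$, and
\[
\frac{\Phi(m)}{\Phi(m-1)}\le n^22^{-k}e^{n/(m+1)}\le n^22^{-3k/4}<1.
\]
So the simple codes with $m>64n/\omega$ number at most $n^32^{-3k/4}\Phi^*$. Moreover, $\Phi^*$ is attained at some $m\le64n/\omega$. By \eqref{eq:lower}, the regular codes with root $K$ have weight at least $\Phi^*/(6n^2)$.

\medskip
\textbf{Codes that are not simple.} Call $v\notin K$ \emph{high} if $31k/32\le|Y_v|<k$, and \emph{low} if $|Y_v|<31k/32$. Fix a partition of $[n]\setminus K$ into $m$ saturated, $r$ high, and $N-m-r$ low vertices, and put
\[
y=m+2+r/2.
\]
For each $v$, record its parent and a set of positions. If the parent is $K$, these are the positions of the elements of $Y_v$ in the sorted list of $K$. If the parent is $u$, they are the positions of the elements of $Y_v\setminus\{u\}$ in the sorted list of $Y_u$. The records determine the code. We bound the number of possible records of each vertex.
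\begin{itemize}
\item A saturated vertex has $k+1$ records with parent $K$, $k$ for each saturated parent, at most one for each high parent, and none with a low parent. The total is at most $k+1+km+r\le ky$.
\item The position set of a high vertex is a subset of $[k+1]$ that omits at most $k/32+2$ elements. The binary entropy of $1/32$ is less than $0.21$, and $k$ is large. So there are at most $n2^{k/4}$ records.
\item A low vertex has at most $2^{k+1}+m2^k+r2^{k-1}=y2^k$ records whose parent is not low. It has at most $n2^{31k/32}$ records with a low parent. The total is at most $y2^k(1+n2^{-k/32})$, and $(1+n2^{-k/32})^n\le2$.
\end{itemize}

Suppose that $r=0$. As the code is not simple, some low vertex has a child, and this child must be low. There are at most $n$ choices for the child and $n2^{31k/32}$ for its record. Including the choice of the partition, the number of these codes with $m$ saturated vertices is at most
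\[
\binom Nm(ky)^m\cdot n^22^{31k/32}\cdot2(y2^k)^{N-m-1}\le2n^22^{-k/32}\Phi^*.
\]

Suppose that $r\ge1$. Put $\Psi(t)=\binom Nmk^m2^{k(N-m)}t^N$. The number of codes with parameters $m$ and $r$ is at most
\begin{equation}\label{eq:high}
\binom Nm n^r\,(ky)^m(n2^{k/4})^r\cdot2(y2^k)^{N-m-r}\le2\big(n^22^{-3k/4}\big)^r\,\Psi(y).
\end{equation}
For an integer $s$ with $0\le s\le N-m$, we have $\binom Nm\le n^s\binom N{m+s}$, and so
\begin{equation}\label{eq:shift}
\Psi(m+2+s)\le(n2^k)^s\,\Phi(m+s)\le(n2^k)^s\,\Phi^*.
\end{equation}
We claim that $\Psi(y)\le(n2^k)^{2r/3}\Phi^*$. For $r\ge2$, apply \eqref{eq:shift} with $s=\lceil r/2\rceil\le2r/3$. For $r=1$, we have $y^3=(m+\frac52)^3\le(m+2)(m+3)^2$. Hence $\Psi(y)\le\Psi(m+2)^{1/3}\Psi(m+3)^{2/3}$, and the claim follows from \eqref{eq:shift} with $s=0$ and $s=1$. Thus \eqref{eq:high} is at most $2(n^32^{-k/12})^r\Phi^*$.

\medskip
Summing over $m$ and $r$, the irregular codes with root $K$ number at most $n^{O(1)}2^{-k/32}\Phi^*$. This is at most $n^{O(1)}2^{-\omega/256}$ times the weight of the regular codes with root $K$. Summing over $k$ and $K$, and adding the codes of small width, gives $I\le n^{O(1)}2^{-\omega/256}W$. The lemma follows when $C$ is large enough.
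\end{proof}

By \eqref{eq:one} and Lemma~\ref{lem:unique},
\begin{equation}\label{eq:sandwich}
W\le a(n)\le W+I.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
In the graph of a regular code, $K$ and the saturated vertices induce a $k$-tree on at most $k+1+64n/\omega$ vertices. The other vertices are leaves of the code, so they are simplicial and pairwise non-adjacent. At most $I$ admissible graphs have no regular code. Now apply \eqref{eq:sandwich} and Lemma~\ref{lem:rare}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sample} for $\omega\ge C\log n$}

An exact sampler must also produce the rare graphs. For these, any polynomial bound is enough.

\begin{lemma}\label{lem:slow}
The number $I$ can be computed in polynomial time, and a uniform irregular code can be generated in expected polynomial time. The exponents are absolute constants.
\end{lemma}

\begin{proof}
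Fix $k$. Let $z$ mark vertices outside $K$, let $\xi$ mark saturated vertices, and let $\zeta$ mark vertices whose parent is an unsaturated vertex. Let $T_d$ be the exponential generating function for the subtree rooted at a vertex $v$ with $|Y_v|=d$, for a given set $Y_v$. A child $u$ of $v$ with $|Y_u|=j$ has $\binom d{j-1}$ choices for $Y_u$. Hence
\[
T_d=z\exp\Big(\zeta\sum_{j=1}^k\binom d{j-1}T_j\Big)\quad(0\le d<k),\qquad
T_k=z\xi\exp\Big(\sum_{j=1}^k\binom k{j-1}T_j\Big).
\]
The codes with a given root $K$ have generating function $\exp\big(\sum_{j=0}^k\binom{k+1}jT_j\big)$.

Splitting off the subtree that contains the least label turns each exponential into a recurrence without subtraction, as in Lemma~\ref{lem:f}. There are polynomially many coefficients of degree at most $n$ in each variable, and each has polynomially many bits. So we can count the codes with any prescribed width and exponents of $\xi$ and $\zeta$. We can also sample them uniformly, by choosing the terms of the recurrences in proportion to their values. Whether a code is regular depends only on these three parameters.
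\end{proof}

\textbf{Algorithm.} Repeat the following trial until it produces an output.
\begin{enumerate}
\item Choose each regular pair $(k,m)$ with probability $W(k,m)/(W+I)$. With the remaining probability $I/(W+I)$, choose the option ``irregular.''
\item If $(k,m)$ was chosen, pick a uniform set $K$ of size $k+1$. Generate a uniform simple code with this root and $m$ saturated vertices, and output its graph.
\item Otherwise generate a uniform irregular code, with graph $G$ and root $K$. If it is the canonical code of $(G,K)$, output $G$ with probability equal to the weight of the code.
\end{enumerate}

\textbf{Correctness.} Regular codes are canonical by Lemma~\ref{lem:unique}. So in one trial, each canonical code produces the output with probability equal to its weight divided by $W+I$, and no other code produces an output. By \eqref{eq:one}, every admissible graph is output with probability exactly $1/(W+I)$. A trial succeeds with probability at least $W/(W+I)\ge1/2$.

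\medskip
\textbf{Running time.} We implement step~1 by Lemma~\ref{lem:lazy}. The exact probabilities are computable in polynomial time by Lemma~\ref{lem:slow}, and this fixes the constant $c$ in Lemma~\ref{lem:lazy}. For the approximate probabilities, we treat $I$ as $0$. By Lemma~\ref{lem:rare}, this causes an error of at most $n^{-C/300}$.

Each $W(k,m)$ is a product of factorials, powers, and their reciprocals. After tabulating the factorials, we can evaluate it to relative error $n^{-c-2}$ with $O(\log n)$ operations on floating-point numbers of $O(\log n)$ bits. There are $O(n)$ regular pairs, so step~1 takes $O(n\log n)$ expected time when $C$ is large enough.

Step~2 takes $O(n(\omega+\log n))$ expected time by Lemma~\ref{lem:simple}, including the time to list the edges. Step~3 takes expected polynomial time, with an exponent independent of $C$, and it is reached with probability at most $n^{-C/300}$. It therefore contributes $O(1)$ when $C$ is large enough. The expected number of trials is at most $2$, so the total expected time is $O(n\omega)$. Together with Section~\ref{sec:small}, this proves Theorem~\ref{thm:sample}. \qed

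\section{Approximate counting of labeled chordal graphs}\label{sec:approx}

\begin{theorem}\label{thm:approx}
Given $n$, $\omega$, and $0<\eps<1$, a floating-point number between $(1-\eps)a(n)$ and $(1+\eps)a(n)$ can be computed deterministically in time $n\log^{O(1)}(n/\eps)$.
\end{theorem}

\begin{proof}
Take $C\ge600$ large enough for Lemma~\ref{lem:rare}. If $\omega\ge C\log(n/\eps)$, then $I\le\eps W/4$. By \eqref{eq:sandwich}, it suffices to evaluate the $O(n)$ terms of $W$ to relative error $\eps/2$. Otherwise, apply Lemma~\ref{lem:tables} with $b=O(\log(n/\eps))$, and use $a(n)=n!\,F_0[n]$.
\end{proof}

\section{Conclusion}

Labeled $\omega$-colorable chordal graphs can be counted with $\tO(n\omega)$ arithmetic operations and sampled exactly in $\tO(n\omega)$ expected time. For unrestricted chordal graphs, the sampler runs in the optimal expected time $O(n^2)$.

Two gaps remain. For $\omega<C\log n$, we have not removed the polylogarithmic factor from the sampling time. For exact counting, our algorithm is near-optimal for the table of rooted counts, but the single number $a(n)$ is much shorter than that table. When $\omega=n$, it has $\Theta(n^2)$ bits and we compute it in $\tO(n^4)$ time. We do not know whether it can be computed substantially faster.

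\end{document}
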